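\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ent{Ent}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\dd}[1]{\sqrt{-1}\partial #1\wedge\bar\partial #1}
\newcommand{\Rb}{\underline{\mathrm R}}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Existence of metrics of constant Chern scalar curvature]{Existence of metrics of constant Chern scalar curvature on complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

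\begin{abstract}
We prove that a Gauduchon metric $\omega$ on a compact complex surface can be deformed to a metric $\omega+\sqrt{-1}\partial\bar\partial\varphi$ of constant Chern scalar curvature whenever its K-energy is coercive. This extends the existence theorem of Chen--Cheng to the non-K\"ahler setting, where solutions are no longer critical points of the K-energy. In particular, such a deformation exists for every Gauduchon metric on an Inoue surface or on a minimal non-K\"ahler properly elliptic surface.
\end{abstract}
\maketitle

\section{Introduction}

The central existence theorem for constant scalar curvature K\"ahler (cscK) metrics is due to Chen--Cheng \cite{cc1,cc2}: a K\"ahler class contains such a metric if its K-energy is coercive. The proof has two halves. The first is a set of a priori estimates which hold as long as the entropy is bounded. The second is the entropy bound itself. It comes from the fact that solutions minimize the K-energy, a consequence of the convexity theorem of Berman--Berndtsson \cite{bb}.

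For a Hermitian metric $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$, the Chern--Ricci form is $\Ric(\omega)=-\ddb\log\det g$ and the Chern scalar curvature is its trace. Shen \cite{shen} raised the following problem.

\begin{question}
For which compact Hermitian manifolds $(X,\omega)$ is there a function $\varphi$ such that $\omega_\varphi=\omega+\ddb\varphi$ is a metric of constant Chern scalar curvature?
\end{question}

She extended the first half of the Chen--Cheng theory to metrics with $\partial\bar\partial\omega=\partial\bar\partial\omega^2=0$. On a surface these are the Gauduchon metrics, which exist in every conformal class \cite{gauduchon}. The second half was left open. As she points out in \cite[Remark 1]{shen}, no K-energy is known for the Hermitian equation, and so nothing bounds the entropy.

When $c_1^{\rm BC}(X)=0$, solutions exist by the Hermitian version of Yau's theorem \cite{cherrier,tw}, and a gradient flow is studied in \cite{shen2}. We are not aware of a general existence theorem for Question 1 beyond this case and the K\"ahler case. There are explicit examples on ruled surfaces \cite{kl}. The analogous question in a conformal class, posed in \cite{acs}, has recently received a negative answer \cite{cw}.

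In this paper we supply the second half for surfaces. Let $\omega$ be a Gauduchon metric on a compact connected complex surface $X$, scaled so that $\int_X\omega^2=1$. Let $\Rb=2\int_X\Ric(\omega)\wedge\omega$ be its average Chern scalar curvature, and let $\mathcal H$ be the set of smooth $\varphi$ with $\omega_\varphi>0$ and $\sup_X\varphi=0$. Put
\[
\Ent(\varphi)=\int_X\log\frac{\omega_\varphi^2}{\omega^2}\,\omega_\varphi^2,\qquad I(\varphi)=\int_X\varphi\,(\omega^2-\omega_\varphi^2).
\]
We define the \emph{K-energy} by the formula that holds in the K\"ahler case \cite{chenlb}:
\[
\M(\varphi)=\Ent(\varphi)-\int_X\varphi\Ric(\omega)\wedge(\omega+\omega_\varphi)+\frac{\Rb}{3}\int_X\varphi\,(\omega^2+\omega\wedge\omega_\varphi+\omega_\varphi^2).
\]
It is \emph{coercive} if $\M\ge\gamma I-C$ on $\mathcal H$ for some constants $\gamma,C>0$.

\begin{thm}\label{main}
Let $\omega$ be a Gauduchon metric on a compact complex surface. If $\M$ is coercive, then there exists $\varphi\in\mathcal H$ such that $\omega_\varphi$ has constant Chern scalar curvature. The set of all such $\varphi$ is compact in $C^\infty(X)$.
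\end{thm}

If $\omega$ is K\"ahler and the automorphism group is discrete, coercivity is also necessary \cite{bdl}. We do not prove a converse or a uniqueness statement for non-K\"ahler $\omega$.

Coercivity can be tested by intersection numbers. Fix $\alpha>0$ such that
\begin{equation}\label{alpha}
\sup_{\varphi\in\mathcal H}\int_Xe^{-\alpha\varphi}\omega^2<\infty .
\end{equation}
Such an $\alpha$ always exists \cite{tian}, \cite[Proposition 1]{shen}.

\begin{thm}\label{criterion}
Suppose that $\alpha>\Rb/3$ and that
\begin{equation}\label{numerical}
\int_XT\wedge\Big(\big(\alpha-\tfrac23\Rb\big)\omega+\Ric(\omega)\Big)>0
\end{equation}
for every nonzero closed positive $(1,1)$-current $T$. Then $\M$ is coercive. If $X$ admits no K\"ahler metric, it is enough that $\alpha>2\Rb/3$ and that \eqref{numerical} holds for the finitely many irreducible curves of negative self-intersection.
\end{thm}

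For K\"ahler metrics, criteria of this kind are due to Tian \cite{tian}, Li--Shi--Yao \cite{lsy} and Dervan \cite{dervan}. On several classes of non-K\"ahler surfaces the criterion is automatic.

\begin{corollary}\label{examples}
Let $X$ be a minimal non-K\"ahler surface of nonnegative Kodaira dimension, an Inoue surface with $b_2=0$, or the blow-up of such an Inoue surface at finitely many distinct points. Then for every Gauduchon metric $\omega$ on $X$ there is a metric $\omega+\ddb\varphi$ of constant Chern scalar curvature.
\end{corollary}

When $d\omega\neq0$, solutions are in general not critical points of $\M$, and the proof of convexity breaks down. The resulting errors involve the torsion measured in the unknown metric, which we cannot control. We prove instead that solutions satisfy
\begin{equation}\label{sublinear}
\M(\varphi)\le\gamma\Ent(\varphi)+C_\gamma\qquad\text{for every }\gamma>0,
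\end{equation}
with no assumption on $(X,\omega)$. The idea is that a sequence of solutions with unbounded entropy can blow up at the top rate only along a proper analytic subset. Near such a subset of a surface, $\omega$ can be replaced by a K\"ahler form at small cost, and the convexity argument can be confined to that neighborhood.

In Section 2 we collect the identities and the known results that we need.

In Section 3 we show that the $C^0$ bounds of \cite{cc1,shen} are linear in the entropy, so that a blow-up sequence has a single scale.

In Section 4 we replace the fourth order equation by an approximate identity between two measures, which survives small changes of $\omega$. For this we use the Aubin--Yau deformations of Berman \cite{berman} and Darvas--Zhang \cite{dz1,dz2}, who use them to approximate the K\"ahler K-energy.

In Section 5 we find the analytic subset and construct the K\"ahler form near it.

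Section 6 contains the proof of \eqref{sublinear}. It uses Chen's approximate geodesics \cite{chengeo} and a localized form of the subharmonicity behind \cite{bb}.

Finally, in Section 7 we prove the results stated above. A fixed point theorem takes the place of the continuity method, since the linearized operator is not known to be invertible.

\section{Preliminaries}

In this section we fix notation. For a real $(1,1)$-form $\gamma$ we write $\gamma_u=\gamma+\ddb u$, and we call $\gamma$ \emph{pluriclosed} if $\partial\bar\partial\gamma=0$. The symbols $\tr_\varphi$ and $\Delta_\varphi$ denote the trace and Chern Laplacian of $\omega_\varphi$. We write $\|\cdot\|$ for the supremum norm of a function and for the total variation of a measure. Integrals are over $X$ unless otherwise indicated. Constants $C$ depend only on $(X,\omega)$, and further dependence is shown by subscripts.

For smooth functions $u,f$, Stokes' theorem gives
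\begin{equation}\label{ibp}
\int u\,\ddb f\wedge\gamma=\int f\,\ddb u\wedge\gamma+\int f\,\T_\gamma(u),
\end{equation}
where
\[
\T_\gamma(u)=\sqrt{-1}\big(\partial u\wedge\bar\partial\gamma-\bar\partial u\wedge\partial\gamma+u\,\partial\bar\partial\gamma\big).
\]
The operator $\T_\gamma$ depends only on $d\gamma$, so it does not change when $\gamma$ is replaced by $\gamma_v$. If $\gamma$ and $\gamma'$ are pluriclosed, then $\int\T_\gamma(u)=0$ and
\[
\int\gamma_u\wedge\gamma'_{v}=\int\gamma\wedge\gamma',\qquad \int u\,\ddb u\wedge\gamma=-\int\dd u\wedge\gamma .
\]

The functions with $\ddb u\ge-K\omega$ and $\sup u=0$ form a precompact subset of $L^1$. By \eqref{alpha} and the Green representation, they satisfy
\begin{equation}\label{compact}
\|u\|_{L^5}+\|du\|_{L^{5/4}}\le C_K .
\end{equation}

For a pluriclosed form $\eta$ define
\[
E_\eta(u)=\frac13\int u\,(\eta^2+\eta\wedge\eta_u+\eta_u^2)=\int u\,\big(\eta^2+\eta\wedge\ddb u+\tfrac13(\ddb u)^2\big).
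\]
On a surface, this is a primitive of the Monge--Amp\`ere operator up to a controlled error.

\begin{lemma}\label{energy}
Let $u_s$ be a smooth path with $\ddb u_s\ge-K\omega$. Then
\begin{gather}
\Big|\frac{d}{ds}E_\eta(u_s)-\int\dot u_s\,\eta_{u_s}^2\Big|\le C'\inf_{k\in\mathbb R}\|\dot u_s-k\|_{L^5},\label{E1}\\
\Big|E_\eta(u_1)-E_\eta(u_0)-\frac13\int(u_1-u_0)(\eta_{u_0}^2+\eta_{u_0}\wedge\eta_{u_1}+\eta_{u_1}^2)\Big|\le C',\label{E2}
\end{gather}
where $C'$ depends only on $(X,\omega)$, $K$ and $\sup|d\eta|$.
\end{lemma}

\begin{proof}
By \eqref{ibp}, the difference in \eqref{E1} is $\int\dot u_s\T_\eta(u_s)=\int(\dot u_s-k)\T_\eta(u_s)$. Now use H\"older's inequality and \eqref{compact}. For \eqref{E2}, integrate \eqref{E1} along the segment from $u_0$ to $u_1$ and use \eqref{compact} again.
\end{proof}

We will work with a variant of Chen's path \cite{chenpath}. Fix $\tau>0$ with $\tau\omega+\Ric(\omega)\ge0$. For $t\in[0,1]$ put
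\[
\chi=\chi_t=-t\Ric(\omega)+(1-t)\tau\omega,\qquad \kappa=\kappa_t=\int\chi_t\wedge\omega .
\]
The form $\chi$ is pluriclosed, and
\begin{equation}\label{twist}
\chi\ge-\Ric(\omega).
\end{equation}
Consider the system
\begin{equation}\label{system}
\omega_\varphi^2=e^F\omega^2,\qquad \Delta_\varphi F=2\kappa-\tr_\varphi\chi,\qquad\varphi\in\mathcal H .
\end{equation}
At $t=1$ it says that $\omega_\varphi$ has constant Chern scalar curvature. We associate to it the functional
\[
\M_t(\varphi)=\Ent(\varphi)+\int\varphi\,\chi\wedge(\omega+\omega_\varphi)-2\kappa E_\omega(\varphi),
\]
which is affine in $t$ and satisfies $\M_1=\M$. Put
\[
I_0=\int\dd\varphi\wedge\omega,\qquad I_1=\int\dd\varphi\wedge\omega_\varphi .
\]
Then $I=I_0+I_1$ and
\begin{equation}\label{Mformula}
\M_t=\Ent+\frac{2\kappa}3(2I_0+I_1)-\int\dd\varphi\wedge\chi+2\int\varphi\,(\chi\wedge\omega-\kappa\omega^2).
\end{equation}

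We will use the following known results.

\smallskip
(A) \cite{cherrier,tw} Let $\theta$ be a Hermitian metric on $X$, let $\beta>0$, and let $G$ be smooth. Then $\theta_u^2=e^{\beta u+G}\omega^2$ has a unique smooth solution with $\theta_u>0$. If $\int e^G\omega^2=1$, then $\omega_u^2=e^G\omega^2$ has a solution in $\mathcal H$.

\smallskip
(B) \cite[Theorem 1.1]{gl} Let $Y$ be a compact Hermitian $n$-fold with boundary, $\theta$ a smooth real $(1,1)$-form and $dV$ a smooth positive volume form. Suppose $\underline u$ is smooth, with $\theta_{\underline u}>0$ and $\theta_{\underline u}^n\ge dV$. Then there is $u\in C^\infty(\overline Y)$ with $\theta_u>0$, $\theta_u^n=dV$, and $u=\underline u$ on $\partial Y$.

\smallskip
(C) \cite[Sections 4--6]{shen} For a smooth solution of \eqref{system}, the norms $\|\varphi\|_{C^k}$ and $\|F\|_{C^k}$ are bounded in terms of $k$, $(X,\omega)$ and $\|\varphi\|+\|F\|$.

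\smallskip
In \cite{shen}, (C) is written for $t=1$, and the proof is the same for all $t$. Indeed, the second equation of \eqref{system} is used there only to substitute for $\Delta_\varphi F$ (Sections 4--6) and for its gradient (Section 6). After each substitution, the form on the right-hand side is estimated by its $C^1$ norm, and the forms $\chi_t$ are bounded in every $C^k$.

\section{$C^0$ bounds that are linear in the entropy}

For a solution of \eqref{system} we write
\[
M=1+\|\varphi\|+\|F\| .
\]
In this section we prove the following.

\begin{prop}\label{linear}
Every solution of \eqref{system} satisfies $M\le C(1+\Ent(\varphi))$.
\end{prop}

We first record the dependence on the density in B\l ocki's $C^0$ estimate \cite{blocki}.

\begin{lemma}\label{abp}
If $u\in\mathcal H$ and $\omega_u^2\le e^N\omega^2$ with $N\ge0$, then $\|u\|\le C(1+N)$.
\end{lemma}

\begin{proof}
Take a coordinate ball of uniform radius $r\le1$, centered at a minimum point of $u$, on which $\ddb|z|^2\le\omega$. Let $f=u+|z|^2$, and let $P$ be the set of points where $f$ has a supporting plane of slope less than $r/2$. By the Alexandrov--Bakelman--Pucci principle, $\int_P\det D^2f\ge C^{-1}$.

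On $P$ we have $D^2f\ge0$ and $\ddb f\le\omega_u$, so $\det D^2f\le C(\det f_{i\bar j})^2\le Ce^{2N}$. Also $u\le\inf u+1$ on $P$. Hence \eqref{alpha} gives
\[
C^{-1}e^{-2N}\le\int_P\omega^2\le Ce^{\alpha\inf u}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Let $N=\sup F\ge0$, so that $\|\varphi\|\le C(1+N)$. Fix $A>0$ with $A\omega\pm\chi\ge\omega$. At a minimum of $F+A\varphi$ we have $\tr_\varphi\omega\le C$, and hence $F\ge-C$. It follows that $M\le C(1+N)$. It remains to bound $N$.

As in \cite{cc1}, we use an auxiliary equation. Put $G=(1+(F-A\varphi)^2)^{1/2}$ and $J=\int G\,\omega_\varphi^2$. Jensen's inequality and \eqref{alpha} give
\begin{equation}\label{jensen}
\alpha\int(-\varphi)\,\omega_\varphi^2\le\Ent(\varphi)+C .
\end{equation}
Therefore $1\le J\le C(1+\Ent(\varphi))$. By (A) there is $\psi\in\mathcal H$ with $\omega_\psi^2=J^{-1}G\,\omega_\varphi^2$. Since $G\le C(1+N)$, Lemma \ref{abp} gives $\|\psi\|\le C_1(1+N)$ with a uniform $C_1\ge1$.

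Let $\eps=1/(2C_1)$. At a maximum of $F-A\varphi+\eps\psi$,
\[
0\ge2\kappa-2A+\tr_\varphi(A\omega-\chi-\eps\omega)+\eps\tr_\varphi\omega_\psi\ge-C+2\eps\sqrt{G/J}.
\]
So $F-A\varphi\le G\le CJ$ at that point. Since $\varphi,\psi\le0$, we obtain $N\le CJ+\eps\|\psi\|\le CJ+\frac12(1+N)$.
\end{proof}

\section{Estimates for the Aubin--Yau deformation}

In this section we attach to a solution of \eqref{system} a second potential, whose Monge--Amp\`ere measure is very close to a multiple of $\omega_\varphi^2$. We begin with a version of the Aubin--Yau second order inequality, which we will use both on $X$ and on a product.

Let $\theta\ge\omega/2$ be a Hermitian metric on $X$. Let $Y$ be either $X$ or the product of $X$ with a flat cylinder, and pull $\theta$ and $\omega$ back to $Y$. Suppose that $\Omega=\theta+\ddb U>0$ on $Y$. Put $L=\tr_\Omega\ddb$ and $G=\log(\det\Omega/\det g)$. Let $\lambda$ be the largest eigenvalue, with respect to $\omega$, of the restriction of $\Omega$ to the slices $X$.

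\begin{lemma}\label{eigen}
There are constants $A$, depending only on $(X,\omega)$, and $C_\theta$ with the following property. At any point $p$ where $\lambda\ge C_\theta$, the function $\log(1+\lambda)$ is touched from below by a smooth function $\ell$ with
\[
L\ell\ge\frac{G_{1\bar1}}{1+\lambda}-A\tr_\Omega\omega\qquad\text{at }p .
\]
Here $\partial_1$ is an $\omega$-unit eigenvector for $\lambda$.
\end{lemma}

\begin{proof}
Take a chart from a fixed finite atlas of $X$. Change it linearly so that $g_{i\bar j}(p)=\delta_{ij}$ and $\partial_1$ is an eigenvector for $\lambda$. Put $P=\Omega_{1\bar1}+g_{1\bar1}$ and $\ell=\log P-\log g_{1\bar1}$. Differentiating $\log\det\Omega$ twice gives
\[
LP\ge(\log\det\Omega)_{1\bar1}+|\partial_1\Omega|_\Omega^2-C_\theta\tr_\Omega\omega .
\]
For every index $k$ we have $\partial_1\Omega_{k\bar1}=\partial_kP+T_k$, where $T_k=\partial_1\theta_{k\bar1}-\partial_k(\theta_{1\bar1}+g_{1\bar1})$. The covector $T$ has components only along $X$, so $|T|^2_\Omega\le C_\theta\tr_\Omega\omega$. By Cauchy--Schwarz,
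\[
|\partial_1\Omega|^2_\Omega\ge\frac{|\partial P+T|_\Omega^2}{\lambda}\ge\frac{|\partial P|^2_\Omega}{1+\lambda}-|T|_\Omega^2 .
\]
Hence $(1+\lambda)L\log P\ge(\log\det\Omega)_{1\bar1}-C_\theta\tr_\Omega\omega$. Finally, $L\log g_{1\bar1}\le C\tr_\Omega\omega$ and $(\log\det g)_{1\bar1}\ge-C\ge-C\lambda\tr_\Omega\omega$.
\end{proof}

The next lemma follows an argument of P\u aun \cite{paun}. It needs no bound on the derivatives of $\varphi$.

\begin{lemma}\label{paun}
Let $\varphi\in\mathcal H$ and $\beta\ge1$. Suppose that $\theta_v>0$ and $\theta_v^2=e^{\beta(v-\varphi)}\omega^2$. Then the largest eigenvalue $\lambda$ of $\theta_v$ satisfies
\[
\log(1+\lambda)\le C_{\theta,\beta}+C_\beta(\|v\|+\|\varphi\|).
\]
\end{lemma}

\begin{proof}
Here $\Omega=\theta_v$ and $G=\beta(v-\varphi)$, so $G_{1\bar1}\ge-\beta(\omega_\varphi)_{1\bar1}-C_{\theta,\beta}$. Moreover,
\[
\frac{(\omega_\varphi)_{1\bar1}}{\lambda}\le\tr_\Omega\omega_\varphi=L\varphi+\tr_\Omega\omega,\qquad Lv\le2-\tfrac12\tr_\Omega\omega .
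\]
Consider a maximum of $\log(1+\lambda)+\beta\varphi-2(A+\beta+1)v$. By Lemma \ref{eigen}, either $\lambda\le C_{\theta,\beta}$ or $\tr_\Omega\omega\le C_\beta$ at this point. In the second case $\lambda\le C_\beta e^{\beta(v-\varphi)}$ there. The lemma follows in both cases.
\end{proof}

Now let $\varphi$ solve \eqref{system}. Let $\beta$ be large, so that $\eta=\omega+\chi/\beta$ lies between $\omega/2$ and $2\omega$. Put $V=\int\eta^2$, and use (A) to define $w$ and $\mu_0$ by
\begin{equation}\label{AY}
\mu_0:=\eta_w^2=e^{\beta(w-\varphi)}\omega^2 .
\end{equation}

\begin{prop}\label{deform}
For all sufficiently large $\beta$, with $C$ independent of $\beta$,
\begin{gather}
\|\mu_0-V\omega_\varphi^2\|\le C\beta^{-2},\label{TV}\\
\|w-\varphi\|\le CM/\beta,\qquad |dw|\le e^{C_\beta M},\label{wbounds}\\
\M_t(\varphi)\le\beta\big(E_\eta(w)-VE_\omega(\varphi)\big)+CM/\beta+C\beta .\label{quantized}
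\end{gather}
\end{prop}

\begin{proof}
Put $f=\beta(w-\varphi)-F$, so that $\mu_0=e^f\omega_\varphi^2$ and
\[
\eta_w=\omega_\varphi+\beta^{-1}(\chi+\ddb F+\ddb f).
\]
Taking the trace and using \eqref{system}, we get
\[
2e^{f/2}\le\tr_\varphi\eta_w=2+\beta^{-1}(2\kappa+\Delta_\varphi f).
\]
By the maximum principle, $e^f\le(1+\kappa/\beta)^2$. Thus $(1+\kappa/\beta)^2\omega_\varphi^2-\mu_0$ is a positive measure. Its mass is $(1+\kappa/\beta)^2-V=\beta^{-2}(\kappa^2-\int\chi^2)$. This proves \eqref{TV}, and also that $w\le\varphi+CM/\beta$.

For the lower bound, fix $A>0$ with $A\omega+\chi\ge0$, and let $w'=(1-A/\beta)\varphi-(A+3)M/\beta$. Then $\eta_{w'}\ge\omega_\varphi/2$, so
\[
\eta_{w'}^2\ge\tfrac14e^{-M}\omega^2\ge e^{\beta(w'-\varphi)}\omega^2 .
\]
Hence $w\ge w'$. Lemma \ref{paun} now bounds the Laplacian of $w$ by $e^{C_\beta M}$, and the gradient bound follows from linear elliptic theory.

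To prove \eqref{quantized}, put $u=w-\varphi$. By \eqref{E2} and an integration by parts,
\[
E_\eta(w)-E_\eta(\varphi)\ge\int u\,d\mu_0+\frac13\int\dd u\wedge(\eta_\varphi+2\eta_w)-C .
\]
We have $\eta_\varphi\ge-C\omega/\beta$. The form $\ddb u$ has bounded mass, so $\int\dd u\wedge\omega\le C\|u\|\le CM/\beta$. The middle term is therefore at least $-CM/\beta^2$. Next, \eqref{TV} gives $\|\mu_0-\omega_\varphi^2\|\le C/\beta$, so
\[
\beta\int u\,d\mu_0=\int F\,d\mu_0+\int fe^f\omega_\varphi^2\ge\Ent(\varphi)-CM/\beta-1 .
\]
Finally,
\[
E_\eta(\varphi)=E_\omega(\varphi)+\frac1\beta\int\varphi\,\chi\wedge(\omega+\omega_\varphi)+\frac1{\beta^2}\int\varphi\,\chi^2,
\]
while $V=1+2\kappa/\beta+O(\beta^{-2})$ and $|E_\omega(\varphi)|\le M$. Combining these gives \eqref{quantized}.
\end{proof}

\section{A K\"ahler form near the blow-up set}

In this section we show that the gradient bound in \eqref{wbounds} confines blow-up at the scale $M$ to an analytic set. We then remove the torsion near that set.

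\begin{lemma}\label{concentration}
Let $u_j$ be smooth functions with $\ddb u_j\ge-2\omega$ and $\sup u_j=0$, converging in $L^1$. Suppose that $|du_j|\le e^{KM_j}$, where $K>0$ and $M_j\to\infty$. Then for every $\delta>0$ there is a proper analytic subset $Z\subset X$ such that, for every open neighborhood $W$ of $Z$,
\[
u_j\ge-\delta M_j\quad\text{on }X\setminus W\text{ for all large }j .
\]
\end{lemma}

\begin{proof}
Let $Z$ be the set where the Lelong number of the limit is at least $\delta/(2K)$. By Siu's theorem \cite{siu}, it is a proper analytic subset.

Fix $x_0\notin Z$. In a chart around $x_0$, let $m_j(x,r)$ be the mean of the plurisubharmonic function $u_j+C|z|^2$ over the ball $B(x,r)$. By the choice of $Z$ and the $L^1$ convergence, there is $r_0>0$ such that, for $x$ near $x_0$ and $j$ large,
\[
m_j(x,r_0)-m_j(x,r_0/e)\le\frac{\delta}{2K},\qquad m_j(x,r_0)\ge-C_{x_0}.
\]
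Since $m_j$ is convex in $\log r$, we get $m_j(x,e^{-KM_j})\ge-C_{x_0}-\delta M_j/2$. By the gradient bound, this mean differs from $u_j(x)$ by a bounded amount. Now cover $X\setminus W$ by finitely many such neighborhoods.
\end{proof}

\begin{lemma}\label{kahler}
Let $\eta$ be a Hermitian metric on $X$, let $Z$ be a proper analytic subset, and let $\eps>0$. Then there are a smooth real $(1,1)$-form $\theta$ and a smooth function $q$ on $X$ such that $d\theta=0$ on a neighborhood of $Z$ and
\[
\eta\le\theta\le(1+\eps)\eta+\ddb q\quad\text{on }X .
\]
\end{lemma}

\begin{proof}
Let $B$ be the union of the curves in $Z$, with its reduced structure. Let $P$ be the finite set of singular points of $B$ and isolated points of $Z$. We first find a closed form $\theta_1$ near $Z$ such that
\begin{equation}\label{pinch}
\eta<\theta_1<(1+\eps/2)\eta
\end{equation}
on $T_xX$ for $x\in P$, and on $T_xB$ for $x\in B\setminus P$.

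Choose a function $f$ on $X$, quadratic in coordinates near each point of $P$, such that $\ddb f$ satisfies \eqref{pinch} near $P$. Choose an area form $\gamma$ on $B\setminus P$ that satisfies \eqref{pinch} and equals $\ddb f|_B$ near $P$. Then $\gamma-\ddb f|_B$ has compact support in $B\setminus P$. Write it as a finite sum of forms $\gamma_k$, each supported in a disc $B_k\subset B\setminus P$ that has a product neighborhood $B_k\times\Delta$ meeting $Z$ only in $B_k$. The pull-back of $\gamma_k$ to $B_k\times\Delta$ is closed, and it extends by zero to a neighborhood of $Z$. Let $\theta_1$ be the sum of $\ddb f$ and these pull-backs.

Next we correct the normal directions. Let $S$ be a defining section of $\mathcal O(B)$, and fix a Hermitian metric on this bundle. At points of $B$, the form $\ddb|S|^2$ is semipositive. Its null space is $T_xB$ at regular points and $T_xX$ at singular points. By \eqref{pinch} and compactness, $\theta_0=\theta_1+\Lambda\ddb|S|^2$ is larger than $\eta$ at all points of $B$ when $\Lambda$ is large. Near the isolated points of $Z$ put $\theta_0=\theta_1$.

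Let $q=\eps'\log(|S|^2+r)$. If $\eps'>0$ is small, then $\ddb q\ge-\frac\eps4\eta$ on $X$ for every $r>0$. At points of $B$ we have $\ddb q=(\eps'/r)\ddb|S|^2$. So, by the same compactness argument,
\[
\eta<\theta_0<(1+\eps)\eta+\ddb q
\]
at all points of $Z$ when $r$ is small. These inequalities persist on a neighborhood of $Z$. Take $\theta=\rho\theta_0+(1-\rho)\eta$, where $\rho$ is a cut-off function supported in this neighborhood and equal to $1$ near $Z$.
\end{proof}

\section{Upper bound on the K-energy of a solution}

We can now prove our main estimate.

\begin{thm}\label{key}
For every $\gamma>0$ there is $C_\gamma$ such that, for all $t\in[0,1]$, every solution of \eqref{system} satisfies
\[
\M_t(\varphi)\le\gamma\Ent(\varphi)+C_\gamma .
\]
\end{thm}

\begin{proof}
Suppose not. Then there are solutions $\varphi_j$ with $\M_{t_j}(\varphi_j)\ge\gamma\Ent(\varphi_j)+j$, and we may assume that $t_j$ converges. Since $\M_t\le CM$, we have $M_j\to\infty$. By Proposition \ref{linear}, $\M_{t_j}(\varphi_j)\ge\gamma'M_j$ for some $\gamma'>0$.

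Fix a large $\beta$, define $\eta$, $V$, $w$ and $\mu_0$ as in \eqref{AY}, and drop the index $j$. We will show that, along a subsequence,
\begin{equation}\label{goal}
E_\eta(w)\le VE_\omega(\varphi)+C\beta^{-2}M+o(M).
\end{equation}
With \eqref{quantized}, this gives $\gamma'\le C/\beta$, which is false for large $\beta$.

In what follows $j$ is always large, and $o(\cdot)$ refers to $j\to\infty$. Constants $C$ are independent of $\beta$ and of all the choices below, and $C_\beta$ depends in addition only on $\beta$. Constants $C_\theta$ may depend on all these choices, but not on $j$.

\medskip\noindent\emph{Step 1. Changing the background form.}
Let $\delta\in(0,\frac12)$ be a small number depending only on $\beta$, to be fixed in Step 3. Put
\[
D=(\sup w-w)/M,\qquad\text{so that }0\le D\le C .
\]
Passing to a subsequence, we may assume that $w-\sup w$ converges in $L^1$, and that the distribution of $D$ under $\mu_0$ converges weakly to a finite measure $m$. Choose $0<l\le\beta^{-2}$ with $m((0,2l])<\beta^{-5}$, and put $a=\beta^{-5}l$. Then
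\begin{equation}\label{gap}
\mu_0\{a/4\le D\le2l\}\le\beta^{-5}.
\end{equation}
By \eqref{wbounds} and Lemma \ref{concentration}, there is a proper analytic set $Z$ such that $D\le a\delta/12$ outside any given neighborhood of $Z$.

Let $0<\eps\le\beta^{-5}$. Apply Lemma \ref{kahler} to $(1+\eps/3)\lim_j\eta$, with $\eps/3$ in place of $\eps$. We obtain $\theta$ and $q$, independent of $j$, such that $\theta$ is closed on an open set $W\supset Z$ and
\[
\eta\le\theta\le\hat\theta:=(1+\eps)\eta+\ddb q .
\]
Note that $\hat\theta$ is pluriclosed, although $\theta$ need not be. Use (A) to solve
\[
\mu:=\theta_v^2=e^{\beta(v-\varphi)}\omega^2,\qquad\text{and put }b=\sup v .
\]
The maximum principle gives $v\ge w$, hence $\mu\ge\mu_0$. Since $\mu(X)\le\int\hat\theta_v^2=(1+\eps)^2V$, we get
\begin{equation}\label{TV2}
\|\mu-\mu_0\|\le C\beta^{-5}.
\end{equation}
At a maximum of $(v+q)/(1+\eps)-w$ we have $\theta_v\le(1+\eps)\eta_w$, and so $v\le w+1$ there. It follows that
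\begin{equation}\label{vw}
0\le v-w\le C\eps M+C_\theta .
\end{equation}
In particular $\|v\|\le CM$. Jensen's inequality gives $\int v\,\omega^2\le C$, so $b\le C_\theta$. We fix $\eps$ so small that \eqref{vw} implies
\begin{equation}\label{depth}
\big|(b-v)/M-D\big|\le a\delta/12 .
\end{equation}
Then $b-v\le a\delta M/6$ outside a compact subset of $W$.

\medskip\noindent\emph{Step 2. Two approximate geodesics.}
Let $\Sigma$ be the cylinder $\{0\le s\le M\}/\sqrt{-1}\,\mathbb Z$ with coordinate $\zeta$, where $s=\zeta+\bar\zeta$. For a function $U=U_s(x)$ on $X\times\Sigma$, put $\Omega=\theta+\ddb U$ and $h=\dot U$. Write $\theta_U$ for the restriction of $\Omega$ to a slice. Then
\[
\Omega^3=3c\,\theta_U^2\wedge\sqrt{-1}d\zeta\wedge d\bar\zeta,\qquad c=\ddot U-|\partial h|^2_{\theta_U}.
\]
For small $\sigma>0$ we solve
\begin{equation}\label{geodesic}
\Omega>0,\qquad c\,\theta_U^2=\sigma\omega^2,\qquad U_0=v,\qquad U_M=b .
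\end{equation}
This is possible by (B), since $(1-s/M)v+sb/M+Ks(s-M)$ is a subsolution for large $K$. The solution is unique, hence independent of $\operatorname{Im}\zeta$, and it is convex in $s$. Let $\Phi$ solve the same problem with $\omega$ in place of $\theta$, and with $\Phi_0=\varphi$ and $\Phi_M=b$.

The constants in the symbols $O(\sigma)$ and $O(\sqrt\sigma)$ may depend on $j$. At the end of Step 4 we will choose $\sigma$, depending on $j$, so small that all such terms are $o(1)$.

Both $v$ and $b-(1-s/M)\|b-v\|$ become lower barriers for $U$ after adding $K\sigma s(s-M)$, where $K$ depends on $j$. Together with convexity, this gives
\begin{equation}\label{Ubounds}
\begin{gathered}
0\le b-U\le C(M-s)+O(\sigma),\qquad -O(\sigma)\le h\le C,\\
(M-s)h\le b-v+O(\sigma).
\end{gathered}
\end{equation}
By \eqref{compact}, $\int_0^M\!\int h\,\omega^2ds=\int(b-v)\omega^2\le C_\theta$. So H\"older's inequality gives
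\begin{equation}\label{hsmall}
\int_0^M\|h\|_{L^5}\,ds\le C_\theta M^{4/5}+O(\sigma^{1/5}).
\end{equation}
The same argument applies to $\Phi-sb/M$, which joins $\varphi$ to $0$. It shows that \eqref{hsmall} holds for $\dot\Phi-b/M$, and that
\begin{equation}\label{Phibounds}
|\dot\Phi|\le C,\qquad\Phi\le b+C(M-s),\qquad\dot\Phi_0\le(b-\varphi)/M .
\end{equation}

Let $\Gamma$ be a smooth function on $\mathbb R$ with primitive $\hat\Gamma$. From \eqref{geodesic} we obtain the pointwise identity
\begin{equation}\label{transport}
\partial_s\big(\Gamma(h)\theta_U^2\big)=\sigma\Gamma'(h)\omega^2+2\ddb\hat\Gamma(h)\wedge\theta_U .
\end{equation}
In the K\"ahler case this expresses the conservation of the distribution of $h$, observed by Berndtsson \cite{berndtsson}.

\medskip\noindent\emph{Step 3. A bound near the far end.}
Let $\lambda$ be the largest eigenvalue of $\theta_U$. We claim that, for $\sigma$ small,
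\begin{equation}\label{lambda}
\log(1+\lambda)\le C_\theta+C_\beta(M-s).
\end{equation}
For estimates of this type in the K\"ahler case, see \cite{he}. With $A$ as in Lemma \ref{eigen}, consider
\[
H=\log(1+\lambda)+2(A+1)(b-U)-K(M-s)+s^2/M^2 .
\]
By Lemma \ref{paun} and \eqref{Ubounds}, we can choose $K=C_\beta$ so that $H\le C_\theta$ at $s=0$ and $s=M$, and $H\le\log(1+\lambda)+2$ everywhere.

The function $G$ of Lemma \ref{eigen} is now constant. Also $LU\le3-\frac12\tr_\Omega\omega$ and $L(s^2)=2/c$. So at an interior maximum of $H$, either $\lambda\le C_\theta$ or
\[
\tr_\Omega\omega+\frac{2}{M^2c}\le C .
\]
In the second case, provided $\sigma\le M^{-2}$,
\[
\lambda\le\frac{\theta_U^2}{\omega^2}\tr_{\theta_U}\omega\le\frac\sigma c\tr_\Omega\omega\le C .
\]
Hence $H\le C_\theta$ everywhere, which proves \eqref{lambda}.

Now define
\[
Q=\log\frac{\theta_U^2}{\omega^2}-\beta(U-\Phi)-\frac s\beta,\qquad M'=(1-\delta)M .
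\]
At $s=0$ we have $Q=0$. At $s=M'$, \eqref{Ubounds}, \eqref{Phibounds} and \eqref{lambda} give
\[
Q\le C_\theta+C_\beta\delta M-\frac{M}{2\beta}.
\]
We fix $\delta$ so that $C_\beta\delta\le1/(4\beta)$. This choice depends only on $\beta$, as required in Step 1. Then $Q\le0$ at $s=M'$.

\medskip\noindent\emph{Step 4. The K\"ahler estimate.}
Let $\rho$ be a smooth nondecreasing function with $\rho=0$ on $(-\infty,a]$ and $\rho=1$ on $[2a,\infty)$. Define measures on $X$ by
\[
\nu_s=\rho(h)^2\theta_U^2 .
\]
By \eqref{Ubounds} and the last sentence of Step 1, for $s\le M'$ we have $h<a$ outside a compact subset of $W$. Thus $\rho(h)$ is supported where $\Omega$ is K\"ahler. We claim that
\begin{equation}\label{Qplus}
\int_0^{M'}\!\!\int Q_+\,d\nu_s\,ds=O(\sqrt\sigma).
\end{equation}

We have $\theta_U^2/\omega^2=\sigma/c=\sigma|d\zeta|^2_\Omega$, and $\Ric(\Omega)=\Ric(\omega)$ by \eqref{geodesic}. On $W\times\Sigma$, the Bochner formula for the holomorphic form $d\zeta$ therefore gives
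\[
L\log\frac{\theta_U^2}{\omega^2}\ge\Ric(\omega)(\xi,\bar\xi)=\tr_\Omega\Ric(\omega)-\tr_{\theta_U}\Ric(\omega),
\]
where $\xi$ is a unit $(1,0)$-vector normal to the slices. On the other hand, $\omega+\ddb\Phi>0$ on $X\times\Sigma$ and $\theta\ge\omega+\chi/\beta$. So by \eqref{twist},
\[
\beta\ddb(U-\Phi)\le\beta\Omega-\chi\le\beta\Omega+\Ric(\omega).
\]
Hence $LQ\ge-3\beta-\tr_{\theta_U}\Ric(\omega)$ on $W\times\Sigma$.

Let $K$ denote constants depending on $j$ but not on $\sigma$. By \eqref{lambda}, we have $\lambda\le K$ and $Q\le K$. Where $Q>0$ we also have $\theta_U^2\ge K^{-1}\omega^2$, and therefore $\tr_{\theta_U}\omega\le K$.

Put $\tilde Q=Q-\sqrt\sigma(M^2-s^2)$. Then $\tilde Q\le0$ at $s=0$ and at $s=M'$, and
\[
L\tilde Q\ge2\sqrt\sigma/c-K\qquad\text{on }\{\tilde Q>0\}\cap(W\times\Sigma).
\]
Multiply by $\rho(h)^2\tilde Q_+\Omega^3$ and integrate by parts over $\{s\le M'\}$. By Cauchy--Schwarz,
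\[
\int_{\{s\le M'\}}\rho(h)^2\tilde Q_+\big(2\sqrt\sigma/c-K\big)\Omega^3\le\int_{\{s\le M'\}}\tilde Q_+^2\,\rho'(h)^2|\partial h|_\Omega^2\,\Omega^3 .
\]
The components of $\partial h$ on $X\times\Sigma$ are $\Omega_{k\bar\zeta}$, so $|\partial h|^2_\Omega=\Omega_{\zeta\bar\zeta}=\partial_sh$. Using \eqref{geodesic}, we conclude that
\[
\sqrt\sigma\int_0^{M'}\!\!\int\tilde Q_+\,d\nu_s\,ds\le K\sigma\int\!\!\int_0^{M'}\big(1+\rho'(h)^2\partial_sh\big)\,ds\;\omega^2\le K\sigma .
\]
This proves \eqref{Qplus}.

We now fix $\sigma$ as announced in Step 2. By \eqref{Qplus}, we can choose $s_1\in[\beta^{-3},2\beta^{-3}]$ with
\begin{equation}\label{s1}
\int Q_+\,d\nu_{s_1}=o(1).
\end{equation}

\medskip\noindent\emph{Step 5. The cut-off loses little mass.}
Let $\D=\{b-v\ge aM/3\}$. By \eqref{Ubounds}, $\nu_s$ is supported in $\D$ for $s\le1$. We claim that
\begin{equation}\label{mass}
\nu_{s_1}(X)\ge\mu(\D)-C\beta^{-5}.
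\end{equation}
Apply \eqref{transport} with $\Gamma=\rho^2$ and $\hat\Gamma(0)=0$. For $s\le M'$ the function $\hat\Gamma(h)$ is supported in $W$, where $\theta$ is closed, so $\nu_s(X)$ is nondecreasing. It is therefore enough to bound $\nu_0(X)$ from below.

Take instead $\Gamma=1-\rho^2$ and $\hat\Gamma(0)=0$, so that $|\hat\Gamma(h)|\le\min(2a,|h|)$. Put
\[
N(s)=\int(b-v)\,\Gamma(h)\,\theta_U^2 .
\]
By \eqref{transport} and \eqref{ibp},
\[
N'(s)=O(\sigma)+2\int\hat\Gamma(h)(\theta-\theta_v)\wedge\theta_U+2\int\hat\Gamma(h)\,\T_\theta(b-v).
\]
We have $\int(\theta+\theta_v)\wedge\theta_U\le2\int\hat\theta^2\le C$. With \eqref{compact}, this gives
\[
|N'|\le Ca+C_\theta\|h\|_{L^5}+O(\sigma).
\]
Since $N(M)\le\int(b-v)\theta^2\le C_\theta$, it follows from \eqref{hsmall} that $N(0)\le CaM+o(M)$. Hence
\[
\mu(\D)-\nu_0(X)=\int_\D\Gamma(h_0)\,d\mu\le\frac{N(0)}{lM}+\mu\Big\{\frac a3\le\frac{b-v}M\le l\Big\}.
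\]
The first term is at most $C\beta^{-5}$ by the choice of $a$. So is the second, by \eqref{gap}, \eqref{TV2} and \eqref{depth}. This proves \eqref{mass}.

\medskip\noindent\emph{Step 6. Comparing the velocities.}
Put $e(s)=\int h\,\theta_U^2$. We claim that
\begin{equation}\label{velocities}
V\int\dot\Phi_0\,\omega_\varphi^2\le e(s_1)+C\beta^{-2}.
\end{equation}
At $s=s_1$ we have $\theta_U^2=e^{Q+f}\mu$, where
\[
f=\beta(U_{s_1}-v)-\beta(\Phi_{s_1}-\varphi)+s_1/\beta,\qquad|f|\le C\beta^{-2}.
\]
Thus $e^{-Q_+}\nu_{s_1}\le\mathbf 1_\D\,e^f\mu$. By \eqref{s1}, the measure on the left differs from $\nu_{s_1}$ by $o(1)$ in total variation. By \eqref{mass}, its mass is at least $\mu(\D)-C\beta^{-5}$. Since $e^f\le1+f+f^2$, we deduce that
\[
\int_\D f\,d\mu\ge-C\beta^{-4},\qquad\|\nu_{s_1}-\mathbf 1_\D\,\mu\|\le C\beta^{-2}.
\]
By convexity in $s$, we have $f\le\beta s_1(h_{s_1}-\dot\Phi_0+\beta^{-2})$. Dividing by $\beta s_1\ge\beta^{-2}$ and using \eqref{Ubounds}, we get
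\begin{equation}\label{onD}
\int_\D\dot\Phi_0\,d\mu\le\int_\D h_{s_1}d\mu+C\beta^{-2}\le e(s_1)+C\beta^{-2}.
\end{equation}

It remains to treat $X\setminus\D$, which lies in $\{D<a\}$ by \eqref{depth}. Let $u$ be a regularized maximum of $w-\sup w$ and $-2aM$. Then $\eta_u>0$, $-2aM\le u\le0$, and $u=w-\sup w$ on $\{D<a\}$. By \eqref{ibp} and \eqref{compact},
\begin{align*}
\int_{\{D<a\}}(-\varphi)\,d\mu_0&\le\int(-\varphi)\,\eta_u^2\le C+\int(-u)\,\ddb\varphi\wedge(\eta+\eta_u)\\
&\le C+2aM\int\omega_\varphi\wedge(\eta+\eta_u)\le C+CaM .
\end{align*}
Together with \eqref{Phibounds}, \eqref{TV2} and $b\le C_\theta$, this gives $\int_{X\setminus\D}\dot\Phi_0\,d\mu\le C\beta^{-2}$. Add this to \eqref{onD}. Then use \eqref{TV} and \eqref{TV2} to replace $\mu$ by $V\omega_\varphi^2$. The result is \eqref{velocities}.

\medskip\noindent\emph{Step 7. From velocities to energies.}
Apply the analogue of \eqref{transport} for $\Phi$, with $\Gamma(x)=x$. Since $\omega$ is pluriclosed, the derivative of $\int\dot\Phi\,\omega_\Phi^2$ is $\sigma$. By \eqref{E1} and the bound \eqref{hsmall} for $\dot\Phi-b/M$,
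\begin{equation}\label{EPhi}
M\int\dot\Phi_0\,\omega_\varphi^2=b-E_\omega(\varphi)+o(M).
\end{equation}

For $U$, the same identity gives $e'(s)=\sigma+\int h^2\,\ddb\theta$. By \eqref{Ubounds}, $(M-s)h^2\le(b-v)h+O(\sigma)$, so
\[
\int_0^M(M-s)\int h^2\omega^2\,ds\le\int(b-v)^2\omega^2+O(\sigma)\le C_\theta .
\]
Since $|e|\le C$ and $s_1\le1$, it follows that $Me(s_1)\le\int_0^Me(s)\,ds+C_\theta$.

Put $\tilde U=(U+q)/(1+\eps)$, so that $\theta_U\le(1+\eps)\eta_{\tilde U}$. Using $h\ge-O(\sigma)$, \eqref{E1} and \eqref{hsmall}, we obtain
\[
\int_0^Me(s)\,ds\le(1+\eps)^3\big(E_\eta(\tilde U_M)-E_\eta(\tilde U_0)\big)+o(M).
\]
By \eqref{vw}, both $\|\tilde U_M-b\|$ and $\|\tilde U_0-w\|$ are at most $C\eps M+C_\theta$. Also $E_\eta(b)=Vb$, and $|b|+|E_\eta(w)|\le CM$. So \eqref{E2} gives
\begin{equation}\label{EU}
Me(s_1)\le Vb-E_\eta(w)+C\eps M+o(M).
\end{equation}
Now insert \eqref{EPhi} and \eqref{EU} into \eqref{velocities}. The terms $Vb$ cancel, and we obtain \eqref{goal}.
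\end{proof}

\section{Existence of solutions}

In this section we deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{Mformula}, $\Ent\le\M+CI+C$. Coercivity therefore gives $\M\ge2\gamma\Ent-C$ for some $\gamma\in(0,\frac12)$; in this proof, constants may also depend on the coercivity constants. The same formula gives
\[
\M_0=\Ent+\frac\tau3(I_0+2I_1)\ge\Ent .
\]
Hence $\M_t\ge2\gamma\Ent-C$ for all $t\in[0,1]$. By Theorem \ref{key}, the entropy of all solutions of \eqref{system} is bounded, uniformly in $t$. By Proposition \ref{linear} and (C), these solutions are bounded in every $C^k$. In particular, the solution set at $t=1$ is compact.

To see that it is not empty, we define a map $\mathcal S$ of $C^{3,1/2}(X)$ to itself. Given $G$, let $u$ solve $\omega_u^2=e^{\tau u+G}\omega^2$. The a priori estimates behind (A), together with \cite{twwy} and Schauder theory, show that $u$ exists and is bounded in $C^{5,1/2}$ when $G$ is bounded in $C^{3,1/2}$. Let $\mathcal S(G)$ be the solution $f$ of
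\[
\Delta_uf=2(\kappa_1-\tau)-\tr_u(\chi_1-\tau\omega),\qquad\int f\,\omega^2=0 .
\]
This linear problem is uniquely solvable, because $\omega_u$ is Gauduchon and the right-hand side has integral zero against $\omega_u^2$. The map $\mathcal S$ is compact by Schauder theory, and continuous by uniqueness.

Suppose that $G=t\mathcal S(G)$ for some $t\in[0,1]$. Then $G$ and $u$ are smooth by bootstrapping. Since $\Delta_uu=2-\tr_u\omega$, the functions $\varphi=u-\sup u$ and $F=\tau u+G$ solve \eqref{system}. The function $G$ has mean zero and differs from $F-\tau\varphi$ by a constant. So all such $G$ are uniformly bounded in $C^{3,1/2}$. By the Leray--Schauder theorem \cite[Theorem 11.3]{gt}, $\mathcal S$ has a fixed point, and this gives a solution at $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By \eqref{jensen}, which holds on all of $\mathcal H$, we have $\Ent\ge\alpha I-C$. Since $\kappa_1=-\Rb/2$, formula \eqref{Mformula} gives
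\begin{equation}\label{lower}
\M\ge\int\dd\varphi\wedge\Theta+\big(\alpha-\tfrac13\Rb\big)I_1-C,
\end{equation}
where $\Theta=(\alpha-\frac23\Rb)\omega+\Ric(\omega)$.

Suppose that $\M$ is not coercive. Then there are $\varphi_j\in\mathcal H$ with $\M(\varphi_j)\le I(\varphi_j)/j-j$, and necessarily $I(\varphi_j)\to\infty$. The positive forms $\dd{\varphi_j}/I(\varphi_j)$ have mass at most $1$, so a subsequence converges to a positive current $T$. For a smooth $(0,1)$-form $\xi$, Stokes' theorem and Cauchy--Schwarz give
\[
\Big|\int\dd\varphi\wedge\partial\xi\Big|=\Big|\int\partial\varphi\wedge\xi\wedge(\omega_\varphi-\omega)\Big|\le C_\xi\,I(\varphi)^{1/2}.
\]
Hence $T$ is closed. Dividing \eqref{lower} by $I(\varphi_j)$ and passing to the limit, we get
\[
0\ge\int T\wedge\Theta+\big(\alpha-\tfrac13\Rb\big)\Big(1-\int T\wedge\omega\Big).
\]
By hypothesis the right-hand side is positive, whether or not $T=0$. This is a contradiction.

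Now suppose that $X$ is not K\"ahler. By a theorem of Teleman \cite[Section 3]{teleman}, the Bott--Chern class of a closed positive current is a nonnegative combination of the class of a nonzero $d$-exact positive current $T_0$ and the classes of the finitely many irreducible curves of negative self-intersection. Since $\Theta$ is pluriclosed, $\int T\wedge\Theta$ depends only on this class. We have $\int T_0\wedge\Theta=(\alpha-\frac23\Rb)\int T_0\wedge\omega$, which is positive when $\alpha>2\Rb/3$. This inequality also implies $\alpha>\Rb/3$, and the last statement follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
In each case $K_X$ is pseudoeffective; for Inoue surfaces and their blow-ups see \cite[Remark 4.2]{teleman}. Hence $\Rb\le0$ for every Gauduchon metric. By Theorems \ref{main} and \ref{criterion}, it is enough to check that $\int_B\Ric(\omega)\ge0$ for every irreducible curve $B$.

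A minimal non-K\"ahler surface of nonnegative Kodaira dimension has $K_X^2=0$. Its intersection form on real de Rham classes of type $(1,1)$ is negative definite \cite{bhpv}. So $c_1(X)=0$ in $H^2(X,\mathbb R)$, and the integrals vanish. An Inoue surface with $b_2=0$ has no curves. The only irreducible curves on its blow-up at distinct points are the exceptional ones, and for these $\int_B\Ric(\omega)=2\pi$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{key} uses the dimension in two ways. The torsion term in \eqref{ibp} does not involve the unknown metric, and every Hermitian metric restricts to a closed form on a curve, which is the basis of Lemma \ref{kahler}. We do not know whether Theorem \ref{main} holds in higher dimensions under the condition $\partial\bar\partial\omega=\partial\bar\partial\omega^2=0$.
\end{remark}

\end{document}
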